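\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
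\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\QAut}{\operatorname{QAut}}
\newcommand{\lspan}{\operatorname{span}}

\begin{document}

\begin{center}
{\LARGE\bf Haar functionals on quantum automorphism groups\\[0.5ex]
of graphs by averaging over a vertex stabilizer}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Rollier and Vaes that the quantum automorphism group of a connected locally finite graph is an algebraic, and hence locally compact, quantum group. The left Haar functional is obtained by averaging over the stabilizer of a vertex and summing over its orbit, even though this stabilizer need not be a quantum subgroup. Existence, positivity and faithfulness are deduced from elementary facts on $*$-algebras of finite complex matrices. No planar graphs, tensor categories or reconstruction theorems are used. The proof applies to every multiplier Hopf $*$-algebra generated by a magic unitary corepresentation.
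\end{abstract}

\section{Introduction and main results}

The quantum symmetries of a finite graph form a compact quantum group, see \cite{Bic03,Ban05}, and its Haar state is supplied by the general theory. For noncompact quantum groups, the existence of Haar weights is an axiom that has to be verified. Rollier and Vaes verified it in \cite{RV22} for the quantum automorphism group $\QAut \Pi$ of an arbitrary connected locally finite graph $\Pi$. They showed that the universal $*$-algebra $\cA$ generated by a magic unitary $(u_{ij})$ commuting with the adjacency matrix carries positive faithful invariant functionals.

Their proof starts from the calculus of planar bi-labeled graphs of \cite{MR19}. Homomorphism counts are used to build a unitary $2$-category. From its irreducible objects and conjugates, one gets a partial compact quantum group in the sense of \cite{DCT15}, with a positive faithful functional. A corner of this algebra is then identified with $\cA$ through a generation theorem for planar bi-labeled graphs. In \cite{Rol24}, this method was developed into an equivariant Tannaka--Krein theorem. These categorical arguments are the only earlier proofs that we know of.

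In this paper, we work directly in $\cA$ and imitate the classical construction. If $K$ is the stabilizer of a vertex $e$ in $G = \Aut \Pi$, one integrates a function on $G$ by first averaging it over $K$ and then summing over $G/K$. In $\cA$, the projection $p = u_{ee}$ takes the place of $K$, and the commutative $*$-algebra $\cD = \lspan\{u_{ie} \mid i \text{ a vertex}\}$ takes the place of $G/K$. Both appear in the last remark of \cite[Section 2]{RV22}, where this approach is set aside: $p$ need not be central, so that there is no compact quantum subgroup to average over. We get around this with two observations.
\begin{itemize}
\item Applying linear functionals to the products $u_{i_1j_1} \cdots u_{i_nj_n} \, p$, with $p$ on \emph{one side only}, produces $*$-algebras of finite complex matrices. The fact that such an algebra has a unit gives an averaging map $E : \cA \to \cD$.
\item Write $U$ for the direct sum of the tensor powers of $u$. The finitely supported complex matrices $T$ for which $UTU^*$ has entries in $\cD$ form a $*$-algebra, and $E$ corresponds to the orthogonal projection onto it. Taking a square root in this algebra shows at once that $E$ is positive and faithful.
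\end{itemize}
These arguments, in Sections \ref{sec.average} and \ref{sec.haar}, replace the entire categorical construction.

Several ingredients have precedents. Combining an average with a counting measure is how Haar functionals are constructed in \cite{SVV23}, where there is a true compact open quantum subgroup. Our first observation is modeled on the algebraic treatment of compact quantum groups in \cite{DK94} and, more closely, on \cite{Chi18}, where the expectation onto a coideal $*$-subalgebra comes from a cosemisimple quotient $*$-coalgebra. For a group-like projection, the expectation $E$ is studied in \cite[Proposition 3.11]{LVD07}. In both \cite{Chi18} and \cite{LVD07}, a positive faithful Haar functional on the ambient algebra is available from the start, while here it is the object to be constructed.

We now fix our terminology. Graphs are undirected and have no multiple edges, while loops are permitted. Algebras are complex and need not be unital. For a family $(a_k)$ in an algebra $\cA$, we write $\sum_k a_k = m$ \emph{strictly} if, for each $b \in \cA$, the families $(a_k b)$ and $(b a_k)$ are finitely supported with sums $mb$ and $bm$. Here $m$ is a scalar or, when the product of $\cA$ is nondegenerate, an element of the multiplier algebra $M(\cA)$. We call a matrix $u = (u_{ij})_{i,j \in I}$ over a $*$-algebra a \emph{strict magic unitary} if
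\begin{align}
& u_{ij}^* = u_{ij} \; , \quad u_{ij} u_{ik} = \delta_{j,k} \, u_{ij} \; , \quad u_{ji} u_{ki} = \delta_{j,k} \, u_{ji} \quad\text{for all $i,j,k \in I$,} \tag{R1}\label{R1}\\
& \textstyle\sum_k u_{ik} = 1 = \sum_k u_{ki} \quad\text{strictly, for all $i \in I$.} \tag{R2}\label{R2}
\end{align}

A \emph{multiplier Hopf $*$-algebra}, see \cite[Definition 2.4]{VD94}, is a nondegenerate $*$-algebra $\cA$ with a coassociative $*$-homomorphism $\Delta : \cA \to M(\cA \ot \cA)$ such that
$$T_1(a \ot b) = \Delta(a)(1 \ot b) \quad\text{and}\quad T_2(a \ot b) = (a \ot 1)\Delta(b)$$
define bijections of $\cA \ot \cA$. A functional $\vphi$ is \emph{left invariant} if $(\id \ot \vphi)\Delta(a) = \vphi(a) 1$ in $M(\cA)$ for all $a \in \cA$, and right invariance is defined with $\vphi \ot \id$. We call $\vphi$ \emph{positive and faithful} if $\vphi(aa^*) > 0$ for all $a \neq 0$.

\begin{letterthm}[{\cite[Theorem A]{RV22}}]\label{thm.main}
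Consider a connected locally finite graph $\Pi$, with vertex set $I$ and adjacency matrix $A$.
\begin{enumerate}
\item Among the $*$-algebras generated by the entries of a strict magic unitary $u = (u_{ij})_{i,j \in I}$ with $Au = uA$, there is a universal one, $\cA$. It is unique up to isomorphism.
\item The product of $\cA$ is nondegenerate. The strictly convergent sums $\Delta(u_{ij}) = \sum_k u_{ik} \ot u_{kj}$ determine a unique nondegenerate $*$-homomorphism $\Delta : \cA \to M(\cA \ot \cA)$, which makes $\cA$ a multiplier Hopf $*$-algebra.
\item There are positive faithful functionals $\vphi$ and $\psi$ on $\cA$ that are left and right invariant, respectively. So $(\cA,\Delta)$ is an algebraic quantum group as in \cite{VD98,KVD97}. Its norm closure and its weak closure in the GNS representation are locally compact quantum groups as in \cite[Definition 4.1]{KV00} and \cite[Definition 1.1]{KV03}, respectively.
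\end{enumerate}
\end{letterthm}

The proof in Section \ref{sec.main} is self-contained, apart from the last sentence of the theorem. There, like \cite{RV22}, we quote the general passage from algebraic to locally compact quantum groups.

The graph plays hardly any role in the construction of $\vphi$. In Section \ref{sec.general}, we dispense with it and obtain the following.

\begin{letterthm}\label{thm.general}
Suppose that a nonzero multiplier Hopf $*$-algebra $(\cA,\Delta)$ is generated by the entries of a strict magic unitary $u$ such that $\Delta(u_{ij}) = \sum_k u_{ik} \ot u_{kj}$ strictly. Then $(\cA,\Delta)$ has positive faithful left and right invariant functionals.
\end{letterthm}

\section{A direct construction of the quantum automorphism group}\label{sec.main}

Throughout this section, $\Pi$, $I$ and $A$ are as in Theorem \ref{thm.main} and $d$ is the graph distance. All balls for $d$ are finite.

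\subsection{\boldmath The universal multiplier Hopf $*$-algebra}\label{sec.hopf}

This part is routine. We first turn \eqref{R2} into polynomial relations, using the well-known fact, also used in \cite{RV22}, that quantum automorphisms preserve distances.

\begin{lemma}\label{lem.distance}
Let $u$ be a matrix over a $*$-algebra satisfying \eqref{R1} and $Au = uA$. Then $u_{ij} u_{kl} = 0$ whenever $d(i,k) \neq d(j,l)$. If the entries of $u$ generate the algebra, \eqref{R2} is equivalent to
\begin{equation}\label{R2bis}\tag{R2$'$}
\sum_{l \,:\, d(j,l) = d(i,k)} u_{ij} u_{kl} \; = \; u_{ij} \; = \sum_{l \,:\, d(i,l) = d(j,k)} u_{ij} u_{lk} \qquad\text{for all $i,j,k \in I$.}
\end{equation}
\end{lemma}
\begin{proof}
For $n \geq 0$, multiply $(A^n u)_{il} = (u A^n)_{il}$ by $u_{ij}$ on the left and by $u_{kl}$ on the right. This gives $(A^n)_{ik} \, u_{ij} u_{kl} = (A^n)_{jl} \, u_{ij} u_{kl}$. If $d(i,k) \neq d(j,l)$ and $n$ is the smaller of the two, exactly one of these coefficients is zero, so that $u_{ij} u_{kl} = 0$.

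Thus \eqref{R2bis} says that $\sum_l b u_{kl} = b = \sum_l b u_{lk}$, with finitely many nonzero terms, for every generator $b$. This property passes to all $b$ by left multiplication and linearity. Taking adjoints gives the other half of \eqref{R2}.
\end{proof}

\begin{definition}\label{def.A}
We let $\cA$ be the quotient of the free nonunital $*$-algebra on the symbols $u_{ij}$ by the relations \eqref{R1}, \eqref{R2bis} and $Au = uA$, all of which involve only finite sums.
\end{definition}

By Lemma \ref{lem.distance}, $u$ is a strict magic unitary over $\cA$, and $\cA$ maps onto every $*$-algebra as in Theorem \ref{thm.main}.1, sending generators to generators. By \eqref{R2}, the product of $\cA$ is nondegenerate. We apply the universal property to the identity matrix over $\C$ and to the transpose of $u$ over $\cA^{\mathrm{op}}$. This gives a $*$-homomorphism $\eps : \cA \to \C$ and a linear $*$-anti-automorphism $S$ of $\cA$ with
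$$\eps(u_{ij}) = \delta_{i,j} \; , \qquad S(u_{ij}) = u_{ji} \; , \qquad S^2 = \id \; .$$

Let $W = \bigsqcup_{n \geq 1} I^n$ be the set of words in $I$. We write $vw$ for the concatenation of two words and $\bar v$ for the reverse of $v$. Define the $W \times W$ matrix $U$ by
$$U_{vw} = u_{v_1 w_1} \cdots u_{v_n w_n} \quad\text{if $v,w \in I^n$,}$$
and $U_{vw} = 0$ if $v$ and $w$ have different lengths. Its entries span $\cA$. With $U_{vw}^*$ denoting the adjoint of the element $U_{vw}$, we have
$$U_{vw}^* = U_{\bar v \bar w} \; , \qquad S(U_{vw}) = U_{wv}^* \; , \qquad \eps(U_{vw}) = \delta_{v,w} \; .$$
Applying \eqref{R2} one letter at a time, we get the following property, which justifies all the rearrangements of sums below.
\begin{equation}\label{eq.finite}
\text{For $a \in \cA$, all rows and columns of $(a U_{vw})$ and of $(U_{vw} a)$ are finitely supported.}
\end{equation}
By \eqref{R1} and \eqref{R2}, we have $\sum_k u_{ik} u_{jk} = \delta_{i,j} = \sum_k u_{ki} u_{kj}$ strictly. Summing over the letters of $x$ from the middle of the product outwards, we find that $U$ is unitary:
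\begin{equation}\label{eq.unitary}
\sum_x U_{vx} U_{wx}^* = \delta_{v,w} = \sum_x U_{xv}^* U_{xw} \quad\text{strictly.}
\end{equation}

\begin{proposition}\label{prop.hopf}
There is a unique $*$-homomorphism $\Delta : \cA \to M(\cA \ot \cA)$ such that
\begin{equation}\label{eq.Delta}
\Delta(U_{vw}) = \sum_x U_{vx} \ot U_{xw} \quad\text{strictly, for all $v,w \in W$.}
\end{equation}
It is nondegenerate, and $(\cA,\Delta)$ is a multiplier Hopf $*$-algebra.
\end{proposition}
\begin{proof}
By \eqref{R2}, the sums $z_{ij} = \sum_k u_{ik} \ot u_{kj}$ define multipliers of $\cA \ot \cA$. They inherit \eqref{R1} from $u$. The matrix $z$ commutes with $A$, since it is the product of $(u_{ij} \ot 1)$ and $(1 \ot u_{ij})$. For $a,b \in \cA$, we have
$$\sum_l z_{kl} (a \ot b) = \sum_m \sum_l u_{km} a \ot u_{ml} b = a \ot b \; ,$$
with finitely many nonzero terms, and likewise for the columns of $z$. Multiplying on the left by $z_{ij}$ and using the first part of Lemma \ref{lem.distance}, we see that $z$ satisfies \eqref{R2bis}. So $\Delta(u_{ij}) = z_{ij}$ defines a $*$-homomorphism, which is nondegenerate by the last display. Taking products gives \eqref{eq.Delta}.

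By \eqref{eq.finite}, multiplying $\Delta(a)$ on either side by $b \ot 1$ or $1 \ot b$ gives an element of $\cA \ot \cA$. Coassociativity holds because both iterated coproducts of $U_{vw}$ equal $\sum_{x,y} U_{vx} \ot U_{xy} \ot U_{yw}$. Define linear maps on $\cA \ot \cA$ by
$$T_1'(a \ot b) = (\id \ot S)\bigl((1 \ot S(b))\Delta(a)\bigr) \; , \qquad T_2'(a \ot b) = (S \ot \id)\bigl(\Delta(b)(S(a) \ot 1)\bigr) \; .$$
Then $T_1'(U_{vw} \ot b) = \sum_x U_{vx} \ot U_{wx}^* b$ and $T_2'(a \ot U_{vw}) = \sum_x a U_{xv}^* \ot U_{xw}$. By \eqref{eq.unitary}, these maps are two-sided inverses of $T_1$ and $T_2$.
\end{proof}

We will repeatedly use the following consequence of \eqref{R1}:
\begin{equation}\label{eq.cut}
\Delta(u_{ij})(1 \ot u_{kj}) = u_{ik} \ot u_{kj} = (1 \ot u_{kj}) \Delta(u_{ij}) \; .
\end{equation}

\subsection{Averaging over the stabilizer of a vertex}\label{sec.average}

Choose $e \in I$ and put
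$$p = u_{ee} \; , \qquad \cD = \lspan \{ u_{ie} \mid i \in I \} \; .$$
The nonzero $u_{ie}$ are orthogonal self-adjoint idempotents, and thus a basis of the $*$-algebra $\cD$.

Let $\cF(W)$ be the space of finitely supported functions $W \to \C$, viewed as column vectors, with the usual inner product. We consider the subspace
$$\cV = \{ \eta \in \cF(W) \mid (U\eta)_v \in \cD \;\text{ for all $v \in W$} \} \; .$$
Classically, $\cV$ consists of the vectors fixed by the stabilizer of $e$. The next lemma says the same in general. It is a one-sided form of the description of $\cD$ in the last remark of \cite[Section 2]{RV22}, and the computation resembles the one in \cite[Proposition 1.6]{LVD07}.

\begin{lemma}\label{lem.fixed}
A vector $\eta \in \cF(W)$ belongs to $\cV$ if and only if $(U\eta)_v \, p \in \C p$ for all $v \in W$.
\end{lemma}
\begin{proof}
The condition is necessary because $\cD p = \C p$. Assume that it holds and write $b_v = (U\eta)_v$. Applying $\eps$ identifies the scalars: $b_v p = \eta_v p$. Take $i \in I$ with $u_{ie} \neq 0$. We apply $\Delta$ to $b_v p = \eta_v p$ and multiply on the right by $1 \ot u_{ie}$. By \eqref{eq.Delta} and \eqref{eq.cut},
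$$\sum_x U_{vx} u_{ei} \ot b_x u_{ie} = \eta_v \, u_{ei} \ot u_{ie} \; .$$
Given $y \in W$, multiply on the left by $U_{vy}^* \ot 1$ and sum over $v$. By \eqref{eq.finite}, only finitely many pairs $(v,x)$ contribute, and \eqref{eq.unitary} gives
$$u_{ei} \ot b_y u_{ie} = \Bigl(\sum_v \eta_v \, U_{vy}^* u_{ei}\Bigr) \ot u_{ie} \; .$$
Since $u_{ei} = S(u_{ie}) \neq 0$, it follows that $b_y u_{ie} \in \C u_{ie}$. Hence $b_y = \sum_i b_y u_{ie} \in \cD$.
\end{proof}

We partition $W$ into \emph{blocks}, by grouping the words $v \in I^n$ according to the $n$-tuple
$$\bigl( d(v_1,v_2) , \ldots , d(v_{n-1},v_n) , d(v_n,e) \bigr) \; .$$
Since balls are finite and by Lemma \ref{lem.distance},
\begin{equation}\label{eq.blocks}
\text{every block is finite, and $U_{vw} \, p = 0$ if $v$ and $w$ lie in different blocks.}
\end{equation}
From here on, the graph is only used through \eqref{eq.blocks}.

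By \eqref{eq.blocks} and Lemma \ref{lem.fixed}, the restriction of a vector in $\cV$ to a block is again in $\cV$. So $\cV$ is a direct sum of finite dimensional subspaces, one for each block. The orthogonal projection $P : \cF(W) \to \cV$ therefore exists and is a block diagonal complex matrix.

\begin{lemma}\label{lem.E}
There is a linear map $E : \cA \to \cD$ such that $E(U_{vw}) = (UP)_{vw}$ for all $v,w \in W$.
\end{lemma}
\begin{proof}
The columns of $P$ belong to $\cV$, so that $(UP)_{vw} \in \cD$. A linear relation between the $U_{vw}$ involves only finitely many words. It thus suffices to find, for each finite union of blocks $F$, a linear map $\cA \to \cA$ that sends $U_{vw}$ to $(UP)_{vw}$ whenever $w \in F$.

For an arbitrary linear functional $\om$ on $\cA$, define
$$X_\om = \bigl( \om(U_{vw} \, p) \bigr)_{v,w \in F} \in M_F(\C) \; .$$
Given $\om$ and $\om'$, consider the functionals
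$$(\om \star \om')(a) = (\om \ot \om')\bigl(\Delta(a)(p \ot p)\bigr) \quad\text{and}\quad \om^\sharp(a) = \overline{\om(S(a)^*)} \; .$$
By \eqref{eq.cut}, we have $\Delta(p)(p \ot p) = p \ot p$. Using \eqref{eq.Delta} and \eqref{eq.blocks}, we get $X_{\om \star \om'} = X_\om X_{\om'}$. Since $S(U_{vw} \, p)^* = U_{wv} \, p$, we also get $X_{\om^\sharp} = X_\om^*$. If $\om$ and $\om'$ vanish at $p$, so do $\om \star \om'$ and $\om^\sharp$. Hence
$$\cJ = \{ X_\om \mid \om(p) = 0 \}$$
is a $*$-subalgebra of $M_F(\C)$. A vector $\eta \in \C^F$ is annihilated by $\cJ$ if and only if $(U\eta)_v \, p \in \C p$ for all $v \in F$. Since $(U\eta)_v \, p = 0$ for $v \notin F$, Lemma \ref{lem.fixed} says that the joint kernel of $\cJ$ is $\cV \cap \C^F$.

Every $*$-subalgebra of $M_F(\C)$ contains the projection onto the orthogonal complement of its joint kernel, namely its own unit. So $1 - P|_{\C^F} \in \cJ$. As $1 = X_\eps$, we find a functional $\om$ with $X_\om = P|_{\C^F}$. For $w \in F$, the linear map $a \mapsto (\id \ot \om)(\Delta(a)(1 \ot p))$ sends $U_{vw}$ to $\sum_{x \in F} U_{vx} P_{xw} = (UP)_{vw}$.
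\end{proof}

\subsection{The Haar functional}\label{sec.haar}

\begin{definition}\label{def.phi}
Let $\tau$ be the linear functional on $\cD$ that takes the value $1$ on every nonzero $u_{ie}$. We put $\vphi = \tau \circ E$.
\end{definition}

\begin{proposition}\label{prop.invariant}
We have $(\id \ot \vphi)\Delta(a) = \vphi(a) 1$ for all $a \in \cA$.
\end{proposition}
\begin{proof}
Take $b \in \cA$. Suppose that $u_{ie} \neq 0$. If $u_{ik} \neq 0$, then $\Delta(u_{ke})(1 \ot u_{ie}) = S(u_{ik}) \ot u_{ie} \neq 0$, so that $u_{ke} \neq 0$. Therefore,
$$(\id \ot \tau)\bigl((b \ot 1)\Delta(u_{ie})\bigr) = \sum_k b u_{ik} \, \tau(u_{ke}) = \sum_k b u_{ik} = b \; .$$
By linearity, $(\id \ot \tau)((b \ot 1)\Delta(f)) = \tau(f) b$ for all $f \in \cD$. Next,
$$(\id \ot E)\bigl((b \ot 1)\Delta(a)\bigr) = (b \ot 1)\Delta(E(a)) \quad\text{for all $a \in \cA$,}$$
since for $a = U_{vw}$ both sides equal $\sum_{x,y} b U_{vx} \ot U_{xy} P_{yw}$. Applying $\id \ot \tau$, we conclude that $(\id \ot \vphi)((b \ot 1)\Delta(a)) = \vphi(a) b$. The computation with $b$ on the right is identical.
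\end{proof}

To prove positivity, we regard vectors as matrices. Let $\cM$ be the $*$-algebra of finitely supported complex $W \times W$ matrices, with the inner product $\langle T,T' \rangle = \Tr(T'^* T)$. For $T \in \cM$, define the matrix $\al(T) = UTU^*$ over $\cA$, that is,
$$\al(T)_{vx} = \sum_{w,y} T_{wy} \, U_{vw} U_{xy}^* \; .$$
By \eqref{eq.finite}, its rows and columns are finitely supported. Clearly $\al(T^*) = \al(T)^*$, and \eqref{eq.unitary} gives
\begin{equation}\label{eq.alpha}
\al(T) \, U = U T \quad\text{and hence}\quad \al(T) \al(T') = \al(TT') \; .
\end{equation}
Because $\cD$ is a $*$-algebra, it follows that
$$\cN = \{ T \in \cM \mid \al(T)_{vx} \in \cD \;\text{ for all $v,x \in W$} \}$$
is a $*$-subalgebra of $\cM$. For a finite set $G \subset W$, we denote by $1_G \in \cM$ the corresponding diagonal projection.

\begin{lemma}\label{lem.N}\leavevmode
\begin{enumerate}
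\item The orthogonal projection $\Phi : \cM \to \cN$ exists, and $E(\al(T)_{vx}) = \al(\Phi(T))_{vx}$ for all $T \in \cM$ and $v,x \in W$.
\item Every finite subset of $W$ is contained in a finite set $G$ with $1_G \in \cN$.
\end{enumerate}
\end{lemma}
\begin{proof}
1.\ The space $\cM$ is the orthogonal direct sum of the spaces $\cM_{n,m}$ of matrices supported in $I^n \times I^m$. For $T \in \cM_{n,m}$, also $\al(T)$ is supported in $I^n \times I^m$. So $\cN$ is the direct sum of the spaces $\cN \cap \cM_{n,m}$. The formula $\eta_T(w \bar y) = T_{wy}$ defines an isometric bijection $T \mapsto \eta_T$ from $\cM_{n,m}$ onto the space of vectors in $\cF(W)$ supported in $I^{n+m}$. Since $U_{vw} U_{xy}^* = U_{v \bar x, w \bar y}$ for $v,w \in I^n$ and $x,y \in I^m$, we have
$$\al(T)_{vx} = (U \eta_T)_{v \bar x} \quad\text{for all $v \in I^n$, $x \in I^m$.}$$
In particular, $T \in \cN$ if and only if $\eta_T \in \cV$. Thus $\Phi$ is given on $\cM_{n,m}$ by $\eta_{\Phi(T)} = P \eta_T$, and the formula follows from Lemma \ref{lem.E}.

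2.\ Enlarge the given set to a finite set $G$ such that $\{\bar w \mid w \in G\}$ is a union of blocks. By \eqref{eq.blocks}, the element $U_{xw}^* \, p = U_{\bar x \bar w} \, p$ is zero if exactly one of $x,w$ lies in $G$. So,
$$\al(1_G)_{vx} \, p = \sum_{w \in G} U_{vw} U_{xw}^* \, p$$
is zero when $x \notin G$. When $x \in G$, the sum may be extended to all $w \in W$ and equals $\delta_{v,x} \, p$ by \eqref{eq.unitary}. Applying Lemma \ref{lem.fixed} to $\eta_T$ for each component $T \in \cM_{n,n}$ of $1_G$, we get that $1_G \in \cN$.
\end{proof}

\begin{proposition}\label{prop.positive}
We have $\vphi(aa^*) > 0$ for every nonzero $a \in \cA$.
\end{proposition}
\begin{proof}
Write $a = \sum_r c_r \, U_{v^{(r)} w^{(r)}}$ with $c_r \in \C$ and $v^{(r)},w^{(r)} \in I^{n_r}$. A monomial in the idempotents $u_{ij}$ does not change when its last factor is repeated, so we may assume that the lengths $n_r$ are distinct. Then
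$$a = \xi^* U \eta \; , \quad\text{where}\quad \xi = \sum_r \delta_{v^{(r)}} \quad\text{and}\quad \eta = \sum_r c_r \, \delta_{w^{(r)}} \; .$$
Thus $aa^* = \xi^* \al(\eta\eta^*) \xi$. Put $Y = \Phi(\eta \eta^*)$, so that $E(aa^*) = \xi^* \al(Y) \xi$ by Lemma \ref{lem.N}.1. Since $\cN^* = \cN$, the matrix $Y$ is self-adjoint.

By Lemma \ref{lem.N}.2, there is a finite set $G$ such that $\eta \in \C^G$, $Y \in M_G(\C)$ and $1_G \in \cN$. Every function of $Y$, computed in $M_G(\C)$, is a polynomial in $Y$ and $1_G$, and so belongs to $\cN$. This applies to the spectral projection $q$ of $Y$ for $(-\infty,0]$. As $\eta\eta^* - Y$ is orthogonal to $\cN$,
$$0 \leq \|q \eta\|^2 = \Tr(q \, \eta \eta^*) = \Tr(q Y) \leq 0 \; .$$
So $Y$ has no negative eigenvalues and $\eta$ is orthogonal to its kernel. We can therefore define $R = Y^{1/2} \in \cN$ and write $\eta = R \zeta$ with $\zeta \in \C^G$.

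The row $(f_y)_{y \in W} = \xi^* \al(R)$ is finitely supported and has entries in $\cD$. By \eqref{eq.alpha},
$$a = \xi^* U R \zeta = \xi^* \al(R) U \zeta = \sum_y f_y \, (U\zeta)_y \quad\text{and}\quad E(aa^*) = \xi^* \al(R) \al(R)^* \xi = \sum_y f_y f_y^* \; .$$
By the first formula, some $f_y$ is nonzero. For $f \in \cD$, the number $\tau(ff^*)$ is the sum of the squared moduli of the coordinates of $f$ in the basis of nonzero $u_{ie}$. The second formula thus gives $\vphi(aa^*) = \sum_y \tau(f_y f_y^*) > 0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Statements 1 and 2 were established in Section \ref{sec.hopf}. By Propositions \ref{prop.invariant} and \ref{prop.positive}, the functional $\vphi$ is left invariant, positive and faithful. Put $\psi = \vphi \circ S$. Then $\psi(a^* a) = \vphi(S(a) S(a)^*) > 0$ for $a \neq 0$. By \eqref{eq.Delta} and $S(U_{vw}) = U_{\bar w \bar v}$, the map $\Delta \circ S$ equals $(S \ot S) \circ \Delta$ followed by the flip. Hence $\psi$ is right invariant.

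The last assertion is an instance of the following general result, see \cite{KVD97} together with \cite{KV00,KV03}. A multiplier Hopf $*$-algebra with a nonzero positive left invariant functional acts by bounded operators on the GNS space of this functional. The comultiplication extends to the norm closure and to the weak closure, and turns them into a C$^*$-algebraic and a von Neumann algebraic locally compact quantum group, respectively.
\end{proof}

\subsection{Remarks}

\begin{remark}
The proof takes place in the universal $*$-algebra $\cA$ itself, and the order on self-adjoint elements is only used for complex matrices. This matters. Analytic existence theorems, like \cite[Theorem 2.11]{DC16} for partial compact quantum groups, produce a weight on a C$^*$-algebra. But it is not clear in advance that $\cA$ embeds into any C$^*$-algebra. That it does is part of Theorem \ref{thm.main}.
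\end{remark}

\begin{remark}
The basis vector of the one-letter word $e$ lies in $\cV$, so that $E(p) = p$ and $\vphi(p) = 1$. Left invariant functionals are unique up to a scalar by \cite[Theorem 3.7]{VD98}. So $\vphi$ is the functional denoted by $\vphi_e$ in \cite{RV22}. The categorical method gives further information that is not part of Theorem \ref{thm.main} and that we do not recover, notably the description of intertwiners by planar homomorphism counts.
\end{remark}

\section{\boldmath Multiplier Hopf $*$-algebras generated by a magic unitary}\label{sec.general}

Without a graph, the distance can be replaced by the quantum orbitals, introduced for finite sets in \cite{LMR20}.

\begin{proof}[Proof of Theorem \ref{thm.general}]
Define $U$ as before. The formulas \eqref{eq.finite}--\eqref{eq.cut} follow from the hypotheses. By \cite{VD94}, there are a homomorphism $\eps : \cA \to \C$ and an anti-homomorphism $S : \cA \to M(\cA)$ such that
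$$(\eps \ot \id)\bigl(\Delta(a)(1 \ot b)\bigr) = ab \quad\text{and}\quad m (S \ot \id)\bigl(\Delta(a)(1 \ot b)\bigr) = \eps(a) b \; ,$$
where $m$ is the multiplication. Applied to \eqref{eq.cut}, the first identity reads $\eps(u_{ik}) u_{kj} = \delta_{i,k} \, u_{kj}$. Every row of $u$ has a nonzero entry, so $\eps(u_{ik}) = \delta_{i,k}$. The second identity then reads $S(u_{ik}) u_{kj} = \delta_{i,j} \, u_{kj}$, and summing over $j$ gives $S(u_{ik}) = u_{ki}$. So $\eps$ and $S$ are as in Section \ref{sec.hopf}.

It remains to partition each $I^n$ into blocks satisfying \eqref{eq.blocks}. Write $(i,k) \approx (j,l)$ if $u_{ij} u_{kl} \neq 0$. Applying $\eps$ shows that $\approx$ is reflexive, and applying $a \mapsto S(a)^*$ shows that it is symmetric. It is transitive because, by \eqref{eq.cut},
$$(1 \ot u_{js}) \, \Delta(u_{is} u_{kt}) \, (1 \ot u_{lt}) = u_{ij} u_{kl} \ot u_{js} u_{lt} \; .$$
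Choose $e \in I$ and group the words $v \in I^n$ according to the equivalence classes of the pairs $(v_1,v_2), \ldots, (v_{n-1},v_n), (v_n,e)$. Then $U_{vw} \, u_{ee} = 0$ if $v$ and $w$ lie in different blocks. Given $i,k,l$, there are by \eqref{R2} only finitely many $j$ with $(i,k) \approx (j,l)$. Choosing the letters of a word from right to left, we see that every block is finite. Thus \eqref{eq.blocks} holds, and the construction of $\vphi$ and $\psi$ in Sections \ref{sec.average}--\ref{sec.proof} applies unchanged.
\end{proof}

\end{document}
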